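# Deterministic identification over the Gaussian channel by binary expansion and pigeonhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boche, Deppe, Mahmoodi and Omidi proved that the deterministic identification capacity of the power-constrained Gaussian channel is at least 3/8. The capacity has since been shown to be 1/2. We give a short, self-contained proof of the lower bound 1/2, and hence of the bound 3/8. It uses a greedy binary code, the pigeonhole principle and Chebyshev's inequality. With different weights, the same proof shows that the largest code has $2^{\frac12 n\log n+O(n)}$ messages.

## 1. Introduction

Logarithms are to base 2. Fix $P,\sigma>0$. On input $u\in\mathbb R^n$, the Gaussian channel outputs $Y=u+\sigma Z$, where $Z$ has independent standard normal coordinates.

An **$(n,\lambda)$ deterministic identification (DI) code** consists of a message set $M$, codewords $u(m)\in\mathbb R^n$ with $\|u(m)\|_2^2\le nP$, and decoding sets $D_m\subseteq\mathbb R^n$, such that for all distinct $m,m'\in M$,

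$$
\Pr[u(m)+\sigma Z\notin D_m]\le\lambda,
\qquad
\Pr[u(m')+\sigma Z\in D_m]\le\lambda .
$$

A rate $R$ is *achievable* if, for every $\lambda>0$ and all large $n$, there is such a code with $|M|\ge 2^{Rn\log n}$. The capacity $C_{\rm DI}$ is the supremum of the achievable rates. Allowing separate bounds $\lambda_1,\lambda_2$ for the two errors gives the same capacity, since one can take $\lambda=\min(\lambda_1,\lambda_2)$.

### Previous results

Salariseddigh, Pereg, Boche and Deppe [1] proved $1/4\le C_{\rm DI}\le1$. Vorobyev, Deppe and Boche [2] improved the upper bound to $1/2$. The lower bound was then improved as follows.

- Boche, Deppe, Mahmoodi and Omidi [3] proved $C_{\rm DI}\ge3/8$. Their "galaxy codes" place a hierarchy of spherical codes around each point of a Euclidean packing. The decoder combines a chi-square test with projection tests.
- Colomer, Deppe, Boche and Winter [4] gave a simpler proof of $3/8$. It places a single spherical code in each ball of an existing typicality-based code of rate $1/4$.
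- The same paper [4] proved $C_{\rm DI}=1/2$. That construction nests spherical codes of shrinking radii and must control how the inner layers affect the tests for the outer ones. It is extended to Bernoulli and Poisson channels in [5].
- Huffmann and Boche [6] obtained tight capacity results for more general additive Gaussian channels, drawing on lattice theory.

### What is new

Our main contribution is a new proof of the following theorem. It contains the main theorem of [3], and its statement is due to [4].

**Theorem 1.** *For all $P,\sigma>0$, we have $C_{\rm DI}\ge 1/2$. In particular, $C_{\rm DI}\ge3/8$.*

The whole proof is in Section 2. It needs no spherical codes, Euclidean packings, lattices, angle estimates or typical sets, and it does not build on an earlier DI code. All levels use the same binary code and the same threshold. The geometry of the earlier proofs is replaced by the one-line calculation (3).

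Section 3, which is not needed for Theorem 1, gives a refinement that I have not seen stated elsewhere.

**Theorem 2.** *Fix $P,\sigma>0$ and $0<\lambda<1/2$. The largest size $N^*(n,\lambda)$ of an $(n,\lambda)$ DI code satisfies*

$$
\log N^*(n,\lambda)=\tfrac12\,n\log n+O(n).
$$

The ingredients have known origins. Testing one projection per level comes from [3, 4]. Using a binary code for each binary digit of the signal is the multilevel coding of Imai and Hirakawa [7]. Fixing a norm by pigeonhole is Behrend's device [8], and the greedy code is Gilbert's [9]. The new observation is that fixing the $\ell_1$ norms of the partial sums turns a multilevel code into a DI code of optimal rate.

## 2. Proof of Theorem 1

Fix $0<\varepsilon<1/2$, and let $h(\varepsilon)=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)$. For large $n$, put

$$
L=\lfloor(\tfrac12-\varepsilon)\log n\rfloor,\qquad a=2^{-L}\sqrt P .
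$$

**A binary code.** Let $C\subseteq\{-1,1\}^n$ be a maximal set in which any two words differ in at least $\varepsilon n$ coordinates. The Hamming balls of radius $\varepsilon n$ around its words cover the cube. Each ball has at most $2^{h(\varepsilon)n}$ points, because flipping the coordinates of its centre independently with probability $\varepsilon$ produces each of its points with probability at least $2^{-h(\varepsilon)n}$. Hence

$$
|C|\ge2^{(1-h(\varepsilon))n}. \tag{1}
$$

**The codewords.** For a tuple of words $c=(c_1,\dots,c_L)\in C^L$, define the vectors

$$
s_j(c)=c_1+2c_2+\dots+2^{j-1}c_j\qquad(1\le j\le L).
$$

The last weight exceeds the sum of the others. So every coordinate of $s_j(c)$ is a nonzero integer **with the same sign as that coordinate of $c_j$**. Its absolute value is less than $2^L$.

Each of the $L$ numbers $\langle c_j,s_j(c)\rangle=\|s_j(c)\|_1$ therefore lies in $\{1,\dots,n2^L\}$. By pigeonhole, there is a set $M\subseteq C^L$ with $|M|\ge|C|^L/(n2^L)^L$ such that

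$$
\langle c_j,s_j(c)\rangle=\langle c'_j,s_j(c')\rangle
\qquad\text{for all }c,c'\in M\text{ and all }j. \tag{2}
$$

Take $M$ as the message set, and encode $c$ as $u(c)=a\,s_L(c)$. Every coordinate has absolute value less than $\sqrt P$, so the power constraint holds.

**Separation.** Let $c\ne c'$ be in $M$, and let $j$ be the largest index with $c_j\ne c'_j$. The terms above level $j$ cancel in $u(c')-u(c)$. By (2),

$$
\langle c_j,\,u(c')-u(c)\rangle
=a\,\langle c_j,\,s_j(c')-s_j(c)\rangle
=a\,\langle c_j-c'_j,\,s_j(c')\rangle
\le-2a\varepsilon n. \tag{3}
$$

The inequality holds because $s_j(c')$ has the signs of $c'_j$. Each of the at least $\varepsilon n$ coordinates where $c_j$ and $c'_j$ differ contributes at most $-2$ to the last inner product, and the other coordinates contribute $0$.

**Decoding.** Let

$$
D_c=\{y\in\mathbb R^n:\ |\langle c_j,\,y-u(c)\rangle|<a\varepsilon n\ \text{ for all }j\}.
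$$

Suppose the noise satisfies $|\langle c_j,\sigma Z\rangle|<a\varepsilon n$ for all $j$. Then $u(c)+\sigma Z\in D_c$ by definition, and $u(c')+\sigma Z\notin D_c$ for every other message $c'$ by (3).

Each $\langle c_j,\sigma Z\rangle$ has mean $0$ and variance $\sigma^2n$. By Chebyshev's inequality and the union bound, both error probabilities are at most

$$
L\cdot\frac{\sigma^2n}{(a\varepsilon n)^2}
=\frac{\sigma^2L\,4^L}{P\varepsilon^2n}
\le\frac{\sigma^2\log n}{P\varepsilon^2\,n^{2\varepsilon}}\longrightarrow0 .
$$

**Rate.** By (1),

$$
\frac{\log|M|}{n\log n}\ \ge\ \frac{L\big((1-h(\varepsilon))n-\log n-L\big)}{n\log n}
\ \longrightarrow\ (\tfrac12-\varepsilon)(1-h(\varepsilon)).
$$

Every rate below this limit is achievable. Letting $\varepsilon\to0$ gives $C_{\rm DI}\ge1/2$. $\blacksquare$

**Remark.** The code satisfies the peak constraint $|u_i|\le\sqrt P$ and does not depend on $\sigma$. The only property of the channel that we used is $\mathbb E\langle v,Y-u\rangle^2\le\sigma^2n$ for $v\in\{-1,1\}^n$. After a translation, the proof therefore gives rate $1/2$ for any memoryless channel with $\mathbb E[Y\mid x]=x$ and bounded variance on a nondegenerate interval of admissible inputs. This includes the Bernoulli and Poisson channels, for which that rate was obtained in [5].

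## 3. Proof of Theorem 2

**Lower bound.** We repeat the construction with slightly larger weights, so that the higher levels need very little redundancy. Define

$$
W_0=0,\qquad w_j=W_{j-1}+j^3,\qquad W_j=W_{j-1}+w_j .
$$

Then $W_j=2W_{j-1}+j^3$. Since $\sum_{j\ge1}j^32^{-j}=26$, we have $W_L<26\cdot2^L$ for every $L$. Put

$$
a=\sqrt{\frac{8\sigma^2}{\lambda n}},\qquad
L=\Big\lfloor\log\frac{\sqrt P}{26a}\Big\rfloor=\tfrac12\log n+O(1),\qquad
\varepsilon_j=\frac1{2j^2},
$$

with $n$ large enough that $L\ge1$.

The bound (1) also holds, trivially, for $\varepsilon=1/2$. So there are codes $C_j\subseteq\{-1,1\}^n$ with pairwise distances at least $\varepsilon_jn$ and $|C_j|\ge2^{(1-h(\varepsilon_j))n}$. For $c\in C_1\times\dots\times C_L$, let

$$
s_j(c)=w_1c_1+\dots+w_jc_j,\qquad u(c)=a\,s_L(c).
$$

The coordinates of $s_j(c)$ are integers with the signs of $c_j$ and with absolute values between $j^3$ and $W_L$. The power constraint holds because $aW_L\le\sqrt P$.

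By pigeonhole, (2) holds on some set $M\subseteq C_1\times\dots\times C_L$ with

$$
\log|M|\ \ge\ nL-n\sum_{j\ge1}h(\varepsilon_j)-L\log(nW_L)\ =\ \tfrac12n\log n+O(n).
$$

Here the series converges because $h(\varepsilon)\le\varepsilon\log(e/\varepsilon)$, and $L\log(nW_L)=O(\log^2n)$.

In (3), each differing coordinate now contributes at most $-2j^3$. Thus, at the largest index $j$ where $c,c'\in M$ differ,

$$
\langle c_j,\,u(c')-u(c)\rangle\le-2aj^3\varepsilon_jn=-ajn .
$$

Let $D_c=\{y:|\langle c_j,y-u(c)\rangle|<ajn/2\text{ for all }j\}$. As before, both error probabilities are at most

$$
\sum_{j=1}^L\frac{\sigma^2n}{(ajn/2)^2}=\frac\lambda2\sum_{j=1}^L\frac1{j^2}<\lambda .
$$

**Upper bound.** This is the standard packing argument (compare [1, 2]), included for completeness.

Suppose two codewords of an $(n,\lambda)$ DI code are at distance $\Delta$. The decoding set of either one shows that their output distributions have total variation distance at least $1-2\lambda$. With $\Phi$ the standard normal distribution function, that total variation distance equals

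$$
2\Phi\Big(\frac{\Delta}{2\sigma}\Big)-1\ \le\ \frac{\Delta}{\sigma\sqrt{2\pi}} .
$$

Hence $\Delta\ge2\rho$, where $\rho=\sigma(1-2\lambda)$. The open balls of radius $\rho$ around the codewords are therefore disjoint, and they lie in a ball of radius $\sqrt{nP}+\rho$. Comparing volumes gives

$$
\log N^*(n,\lambda)\le n\log\big(1+\sqrt{nP}/\rho\big)=\tfrac12n\log n+O(n).\qquad\blacksquare
$$
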